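# A short proof of the Kurinczuk–Matringe formulae for Rankin–Selberg $L$-factors modulo $\ell$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurinczuk and Matringe computed the Rankin–Selberg $L$-factor of two generic $\ell$-modular representations of general linear groups over a non-archimedean local field. It depends only on their banal parts, and it is the greatest common divisor of the reductions of $\ell$-adic $L$-factors. We prove these results together, one pole at a time. Truncating segments until the $\gamma$-factor sees the whole pole bounds its order from below. One well-chosen pair of $\ell$-adic representations bounds it from above.

## 1. Introduction

### Notation and statement

Let $F$ be a non-archimedean local field with ring of integers $\mathfrak o$, uniformiser $\varpi$, valuation $v$, and residue field of order $q$ and characteristic $p$. Put $G_n=\mathrm{GL}_n(F)$ and fix a prime $\ell\ne p$. Representations are smooth, over $R=\overline{\mathbb Q}_\ell$ (*$\ell$-adic*) or $R=\overline{\mathbb F}_\ell$ (*$\ell$-modular*). Generic and cuspidal representations are irreducible by definition.

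We write $r_\ell$ for reduction modulo the maximal ideal $\mathfrak m$ of $\overline{\mathbb Z}_\ell$. Fix $q^{1/2}\in\overline{\mathbb Z}_\ell$ and a non-trivial character $\psi:F\to\overline{\mathbb Z}_\ell^\times$, and use their reductions over $\overline{\mathbb F}_\ell$. Normalised parabolic induction is written as a product. For $y\in R^\times$ put $\chi_y(g)=y^{v(\det g)}$, and let $\nu=\chi_{1/q}$.

For a cuspidal $\rho$, the *segment* of length $k$ ending at $\rho$ is
$$\Delta=[\rho;k]=(\nu^{1-k}\rho,\dots,\nu^{-1}\rho,\rho).$$
Let $\Pi(\Delta)$ be the product of its terms in this order, and $\mathrm{St}(\Delta)$ the generic constituent of $\Pi(\Delta)$. Two segments are *linked* if their concatenation, in one of the two orders, has a subsequence which is a segment longer than both.

Suppose $\rho$ is $\ell$-modular, and let $o(\rho)$ be the size of its *line* $\{\nu^t\rho:t\in\mathbb Z\}$. We call $\rho$ *banal* if $o(\rho)>1$. The segment $[\rho;k]$ is *short* if $k<o(\rho)$ for banal $\rho$, or $k<\ell$ for non-banal $\rho$. A short segment is *banal* if $\rho$ is. Every generic $\ell$-modular $\pi$ is a product of representations $\mathrm{St}(\Delta_i)$, with the $\Delta_i$ short and pairwise unlinked. Its *banal part* $\pi_b$ is the product over the banal $\Delta_i$.

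If $\rho$ is a cuspidal representation of $G_n$ with ramification index $e$, put $f(\rho)=n/e$. Over either field define
$$E(\rho,\rho')=\begin{cases}\bigl(1-(yX)^{f(\rho)}\bigr)^{-1}&\text{if }\rho'\simeq\chi_y\rho^\vee\text{ for some }y,\\ 1&\text{otherwise,}\end{cases}$$
$$E([\rho;k],[\rho';k'])=\prod_{0\le t<\min(k,k')}E(\nu^{-t}\rho,\rho').$$
An *Euler factor* is a fraction $1/P$ with $P\in 1+XR[X]$. Divisibility, greatest common divisors and reduction of Euler factors refer to the polynomials $P$.

**Theorem** (Kurinczuk–Matringe [KM]). *Let $\pi=\prod_i\mathrm{St}(\Delta_i)$ and $\pi'=\prod_j\mathrm{St}(\Delta'_j)$ be generic $\ell$-modular representations of $G_n$ and $G_m$, written as above. Then*

$$L(X,\pi,\pi')=\prod_{\Delta_i,\ \Delta'_j\ \mathrm{banal}}E(\Delta_i,\Delta'_j),\tag{a}$$

$$L(X,\pi,\pi')=\gcd_{\tau,\tau'}\ r_\ell L(X,\tau,\tau'),\tag{b}$$

*where $\tau,\tau'$ run over the integral generic $\ell$-adic representations whose reductions contain $\pi,\pi'$ respectively.*

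Formula (a) contains the formulae for cuspidal representations and for segments. It also gives at once
$$L(X,\pi,\pi')=L(X,\pi_b,\pi'_b)=\prod_{i,j}L(X,\mathrm{St}(\Delta_i),\mathrm{St}(\Delta'_j)).$$
The remaining main result of [KM] compares local factors with their reductions for representations of Whittaker type. It is Proposition 4 below.

### Previous work

The complex theory is due to Jacquet, Piatetski-Shapiro and Shalika [JPSS]. Mínguez [M] treated Godement–Jacquet factors modulo $\ell$.

The proof in [KM] first rebuilds Rankin–Selberg theory modulo $\ell$, using asymptotics of Whittaker functions, derivatives, a multiplicity-one theorem and stability under ramified twists. It then treats in turn cuspidal representations, segments, banal generic representations, all generic representations, and the gcd formula. Its banal cuspidal case rests on a separate paper [KM2], which computes explicit test vectors.

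Later work relates these factors to Galois parameters [KM3] and applies them to distinction [KMS]. Droschl [D] computes them for modular standard modules, using generic extensions for the cyclic quiver. I know of no earlier proof of the theorem simpler than that of [KM].

### What is new

The theorem is theirs, and the contribution here is the proof. It uses no test vectors, asymptotic expansions, derivatives, stability, or multiplicity one for Rankin–Selberg functionals modulo $\ell$. Cuspidal representations and segments need no separate treatment. No result about $\ell$-modular local factors is quoted, and the quoted results (§2) are all among the inputs of [KM].

The idea is as follows. Write $\operatorname{pole}(A)$ for the order of the pole of $A$ at $X=1$, counted negatively at a zero. Let $\Delta_i=[\rho_i;k_i]$. Let $h(\rho)$ be the number of occurrences of $\rho^\vee$ among the terms of all the $\Delta'_j$, and let $a(\rho)$ be the largest power of $\ell$ dividing $f(\rho)$. The $\gamma$-factor telescopes:
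$$\operatorname{pole}\gamma(X,\pi,\pi')^{-1}=\sum_i a(\rho_i)\bigl(h(\rho_i)-h(\nu^{-k_i}\rho_i)\bigr).\tag{1}$$
We show that $\operatorname{pole}L(X,\pi,\pi')$ equals
$$d(\pi):=\sum_i a(\rho_i)\Bigl(h(\rho_i)-\min_{0\le t\le k_i}h(\nu^{-t}\rho_i)\Bigr).\tag{2}$$
Cutting each segment at a minimum of $h$ turns (1) into (2), and cutting cannot increase the $L$-factor. This gives the lower bound. The upper bound comes from a single $\ell$-adic pair, so it proves (b) at the same time.

The cutting was suggested by the results of Schofield [S] and Crawley-Boevey [CB], which express Hom and Ext for general quiver representations as extreme values of the Euler form. We do not use those results. The preparatory Lemmas 1–3 and 5 are known in substance; we credit them and prove them below.

## 2. Definitions and quoted results

### 2.1. Representations

**(R1) Whittaker functionals** [V1, III.1], [MS1, §2]. Let $N_n$ be the upper unitriangular group, with the character $\psi(u)=\psi(\sum u_{i,i+1})$. Write $V_\psi$ for the $(N_n,\psi)$-coinvariants of $V$. This functor is exact over $R$ and over $\overline{\mathbb Z}_\ell$, because $N_n$ is a union of pro-$p$ groups. For irreducible $V$ we have $\dim V_\psi\le1$, and $V$ is *generic* when equality holds. Cuspidal representations are generic.

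A product of generic representations is *of Whittaker type*. It has finite length, and its constituents do not depend on the order of the factors. It satisfies $\dim V_\psi=1$, so exactly one constituent is generic.

Whenever $\dim V_\psi=1$, let $\mathcal W(V,\psi)$ be the image of $V$ in $\mathrm{Ind}_{N_n}^{G_n}\psi$. This space is unchanged on passing to a quotient of $V$ with non-zero coinvariants.

**(R2) Generic representations** [Z, §9], [V2, V.7], [MS1, 8.14, 9.10, 9.12]. Regard every $\ell$-adic segment as short. If $\Delta$ is short, then $\mathrm{St}(\Delta)$ is a quotient of $\Pi(\Delta)$. The generic representations are exactly the products $\prod\mathrm{St}(\Delta_i)$ with the $\Delta_i$ short and pairwise unlinked. Such a product does not depend on the order of the factors.

**(R3) Reduction** [V1, I.9, II.4.14, II.5.11]. An $\ell$-adic representation of finite length is *integral* if it has a stable lattice $\Lambda$. Then $\overline\Lambda=\Lambda/\mathfrak m\Lambda$ has finite length. Its semisimplification, the *reduction*, is independent of $\Lambda$. Subquotients and products of integral representations are integral, and reduction is additive in exact sequences. Induction of lattices commutes with $\Lambda\mapsto\overline\Lambda$.

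**(R4) Cuspidal representations** [BK, 6.2.5], [V1, III.5], [MS1, 6.14], [MS2, §3]. Over either field, $\chi_y\rho\simeq\rho$ if and only if $y^{f(\rho)}=1$. Reduction maps the integral cuspidal representations onto the $\ell$-modular cuspidal ones. It preserves $f$ and commutes with twists and contragredients. A non-banal cuspidal representation is a constituent of some $\Pi([\mu;r])$, with $\mu$ supercuspidal, $r\ge1$ and $\nu^r\mu\simeq\mu$.

**(R5) Types** [BK, Ch. 6], [V1, III.4–5], [G], [J]. An *inertial class* of cuspidal representations is an orbit under unramified twists. An $\ell$-modular supercuspidal $\mu$ contains a maximal simple type $\kappa\otimes\xi$, where $\xi$ is a supercuspidal representation of a finite group $\mathrm{GL}_b(\mathbf k)$ with $|\mathbf k|^b=q^{f(\mu)}$. Fix a $\beta$-extension $\kappa_0$ lifting $\kappa$. For each cuspidal lift $\xi_0$ of $\xi$, the type $\kappa_0\otimes\xi_0$ occurs in a lift of $\mu$, whose inertial class determines $\xi_0$.

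A character of $\mathbb F_{q^{f(\mu)}}^\times$ is *regular* if its stabiliser in the Galois group over $\mathbf k$ is trivial. The supercuspidal $R$-representations of $\mathrm{GL}_b(\mathbf k)$ correspond to the Galois orbits of regular $R$-valued characters, compatibly with reduction.

Two facts follow directly from (R4). If $\sigma,\sigma'$ lift the cuspidal representations $\rho,\rho'$, then
$$r_\ell E(\sigma,\sigma')=\begin{cases}E(\rho,\rho')&\text{if $\sigma'$ is an unramified twist of $\sigma^\vee$,}\\1&\text{otherwise.}\end{cases}\tag{3}$$
Also,
$$\operatorname{pole}E(\rho,\rho')=\begin{cases}a(\rho)&\text{if }\rho'\simeq\rho^\vee,\\0&\text{otherwise.}\end{cases}\tag{4}$$

### 2.2. The integrals

Normalise the Haar measures on $G_k$ and $N_k$ so that open pro-$p$ subgroups have volume a power of $p$. If $K\subset G_k$ is such a subgroup, then $N_k\backslash N_kgK$ has volume $\mathrm{vol}(K)/\mathrm{vol}(N_k\cap gKg^{-1})$, again a power of $p$. So integration on $N_k\backslash G_k$ is defined over $\mathbb Z[1/p]$ and commutes with reduction. On $F$ we use the self-dual measure.

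Let $\pi,\pi'$ be representations of Whittaker type of $G_n,G_m$. Take $W\in\mathcal W(\pi,\psi)$ and $W'\in\mathcal W(\pi',\psi^{-1})$. For $k\le n$ and $g\in G_k$ put
$$W_k(g)=\nu(g)^{-(n-k)/2}\,W(\mathrm{diag}(g,1_{n-k})),$$
and define $W'_k$ in the same way, with $m$ in place of $n$. Let $\eta_k=(0,\dots,0,1)\in F^k$. For $1\le k\le\min(n,m)$ and $\Phi\in C_c^\infty(F^k)$ put
$$Z_k(W,W',\Phi)=\int_{N_k\backslash G_k}W_k(g)\,W'_k(g)\,\Phi(\eta_kg)\,X^{v(\det g)}\,dg\ \in R((X)).$$
On the support of the integrand, the diagonal Iwasawa coordinates $z_i$ of $g$ have $|z_i/z_{i+1}|$ and $|z_k|$ bounded above. So each coefficient is a finite sum, and those of very negative degree vanish.

Let $I_k(\pi,\pi')$ be the $R$-span of these series. Right translation shows that it is an $R[X^{\pm1}]$-module. Let $I_0(\pi,\pi')=R$, the span of the values $W(1)W'(1)$.

*If $k<n$, omitting $\Phi$ does not change the span.* Indeed, translate $W$ by the unipotent matrix with $y\in F^k$ at the top of column $k+1$. This multiplies $W_k(g)$ by $\psi(\eta_kgy)$. Small $y$ fix $W$, so $\eta_kg$ is bounded on the support of $W_k$. Conversely, integrating over $y$ against a Schwartz function multiplies $W_k(g)$ by any prescribed $\Phi(\eta_kg)$. The same holds if $k<m$.

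Hence $I(\pi,\pi'):=I_{\min(n,m)}(\pi,\pi')$ is the span of the usual Rankin–Selberg integrals $Z(X;\delta)$. Here the *datum* $\delta$ is $(W,W',\Phi)$ if $n=m$, and $(W,W')$ otherwise. By definition, $L(X,\pi,\pi')$ is the Euler factor generating $I(\pi,\pi')$. It is symmetric in $\pi,\pi'$, since conjugation by $\mathrm{diag}(1,-1,1,\dots)$ exchanges $\psi$ and $\psi^{-1}$.

### 2.3. Characteristic zero

We transport three results of [JPSS] through an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$. Let $\tau,\tau'$ be $\ell$-adic of Whittaker type. Put $\widetilde\tau(g)=\tau({}^tg^{-1})$ and $\widetilde W(g)=W(w_n{}^tg^{-1})$, where $w_n$ is the antidiagonal permutation matrix. Then $\widetilde\tau$ is of Whittaker type, $\widetilde W\in\mathcal W(\widetilde\tau,\psi^{-1})$, and $\widetilde\tau\simeq\tau^\vee$ if $\tau$ is irreducible.

**(C1) Functional equation** [JPSS, §2]. The factor $L(X,\tau,\tau')$ exists, and for $n\ge m$
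$$Z(q^{-1}X^{-1};\delta^*)=\pm\,\gamma(X,\tau,\tau',\psi)\,Z(X;\delta).\tag{5}$$
The sign is a fixed power of the central character of $\tau'$ at $-1$. If $n=m$, then $\delta^*=(\widetilde W,\widetilde W',\widehat\Phi)$. If $n>m$, then $\delta^*=(W^*,\widetilde W')$, where
$$W^*(g)=\int_\Omega\widetilde W\left(g\begin{pmatrix}1_m&&\\x&1_{n-m-1}&\\&&1\end{pmatrix}\begin{pmatrix}1_m&\\&w_{n-m}\end{pmatrix}\right)dx$$
and $\Omega$ is any sufficiently large lattice of matrices $x$. (In the usual form of (5), the integrand has compact support in $x$, uniformly in $g\in G_m$.) For $n<m$, the $\gamma$-factor is defined by symmetry.

Up to a monomial, $\gamma(X,\tau,\tau',\psi)$ equals $L(q^{-1}X^{-1},\widetilde\tau,\widetilde\tau')/L(X,\tau,\tau')$. Moreover
$$\gamma(X,\tau,\tau',\psi)\,\gamma(q^{-1}X^{-1},\widetilde\tau,\widetilde\tau',\psi^{-1})=1.\tag{6}$$
We usually omit $\psi$.

**(C2) Products** [JPSS, Theorem 3.1]. We have $\gamma(X,\tau_1\times\tau_2,\tau')=\gamma(X,\tau_1,\tau')\gamma(X,\tau_2,\tau')$. The factor $L(X,\tau_1\times\tau_2,\tau')$ divides $L(X,\tau_1,\tau')L(X,\tau_2,\tau')$.

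**(C3) Segments** [JPSS, 8.1, 8.2]. For $\ell$-adic segments $D,D'$ we have $L(X,\mathrm{St}(D),\mathrm{St}(D'))=E(D,D')$.

## 3. Cutting cannot increase the $L$-factor

The two lemmas of this section hold over either field. They adapt [JPSS, 9.1, 9.2]; see also [CPS] and [KM, §4.2].

**Lemma 1.** *We have $R=I_0(\pi,\pi')\subset I_1(\pi,\pi')\subset\dots\subset I(\pi,\pi')$.*

*Proof.* Given $W,W'$ and $1\le k\le\min(n,m)$, choose $K=1+\varpi^rM_k(\mathfrak o)$, with $r\ge1$, fixing $W_k$ and $W'_k$. Let $\Phi$ be the characteristic function of $\eta_kK$. The integrand of $Z_k(W,W',\Phi)$ is then supported on $N_kG_{k-1}K$.

The $(N_k,K)$-double cosets in this set correspond to the $(N_{k-1},K\cap G_{k-1})$-double cosets in $G_{k-1}$. Conjugation by $g\in G_{k-1}$ scales the measure on the last column of $N_k$ by $\nu(g)$. So, by the volume formula of §2.2, the double coset of $g$ in $N_k\backslash G_k$ has $C\nu(g)^{-1}$ times the volume of the one in $N_{k-1}\backslash G_{k-1}$, where $C$ is a fixed power of $p$. Therefore
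$$Z_k(W,W',\Phi)=C\int_{N_{k-1}\backslash G_{k-1}}W_{k-1}(g)\,W'_{k-1}(g)\,X^{v(\det g)}\,dg.$$
The integrals on the right span $I_{k-1}(\pi,\pi')$. ∎

**Lemma 2.** *Let $\pi,\pi_1,\pi_2$ be generic, with $\pi$ a quotient of $\pi_1\times\pi_2$. Then $I(\pi_2,\pi')\subset I(\pi,\pi')$.*

*Proof.* Let $\pi_2$ be a representation of $G_k$, and let $Q$ be the standard parabolic subgroup of type $(n-k,k)$. Put
$$s=\begin{pmatrix}0&1_{n-k}\\1_k&0\end{pmatrix},\qquad u(y)=\begin{pmatrix}1_k&y\\0&1_{n-k}\end{pmatrix}\quad(y\in M_{k,n-k}(F)).$$
The functions $\phi\in\pi_1\times\pi_2$ supported in the open cell $\bigcup_yQsu(y)$ form an $N_n$-stable subspace. For such $\phi$, the map $y\mapsto\phi(su(y))$ can be any locally constant, compactly supported function with values in $\pi_1\otimes\pi_2$.

Let $\lambda_i\neq0$ be a Whittaker functional on $\pi_i$. Then
$$\lambda(\phi)=\int(\lambda_1\otimes\lambda_2)\bigl(\phi(su(y))\bigr)\,\psi(-y_{k,1})\,dy$$
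is a non-zero $(N_n,\psi)$-equivariant functional on this subspace. By exactness it extends to $\pi_1\times\pi_2$. By (R1), the functions $W(g)=\lambda(g\phi)$ lie in $\mathcal W(\pi,\psi)$.

Let $V(g)=\lambda_2(gv_2)$ be any element of $\mathcal W(\pi_2,\psi)$. Choose $v_1$ with $\lambda_1(v_1)=1$ and a lattice $B\subset M_{k,n-k}(F)$. Take $\phi(su(y))=\mathrm{vol}(B)^{-1}1_B(y)\,v_1\otimes v_2$. For $g\in G_k$ we have
$$s\,u(y)\,\mathrm{diag}(g,1)=\mathrm{diag}(1,g)\,s\,u(g^{-1}y).$$
Normalised induction contributes $\nu(g)^{-(n-k)/2}$, and the substitution $y\mapsto gy$ contributes $\nu(g)^{n-k}$. Hence
$$W_k(g)=V(g)\cdot\mathrm{vol}(B)^{-1}\int_B\psi(-(gy)_{k,1})\,dy.$$
For $B$ small enough, $W_k(g)=V(g)$ whenever $\eta_kg$ lies in a prescribed compact set.

Put $j=\min(k,m)$. The integral $Z_j(V,W',\Phi)$ only involves values $V(g)$ with $\eta_kg\in\operatorname{supp}\Phi$ if $j=k$, and with $\eta_kg=\eta_k$ if $j<k$. So it equals $Z_j(W,W',\Phi)$ for small $B$, and this lies in $I(\pi,\pi')$ by Lemma 1. ∎

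## 4. Reduction modulo $\ell$

Call a function, or a datum, *integral* if it takes values in $\overline{\mathbb Z}_\ell$. We say that an $\ell$-adic $\tau$ *covers* an $\ell$-modular $\pi$ if the integral functions span $\mathcal W(\tau,\psi)$ and every element of $\mathcal W(\pi,\psi)$ is the reduction of one of them. The Whittaker lifts of [KM] are covers.

The next lemma replaces the integrality results for Whittaker models in [V3] and [KM, §2].

**Lemma 3.** *Let $\sigma_1,\dots,\sigma_r$ lift the cuspidal representations $\rho_1,\dots,\rho_r$.*

1. *The reduction of the generic constituent of $\prod\sigma_i$ contains the generic constituent of $\prod\rho_i$.*
2. *The product $\prod\sigma_i$ covers $\prod\rho_i$.*
3. *An integral $\tau$ of Whittaker type covers any generic constituent $\pi$ of its reduction.*

*Proof.* Let $\Lambda$ be a stable lattice in a representation $V$. By exactness $\Lambda_\psi\subset V_\psi$. Also $\overline\Lambda_\psi=\Lambda_\psi/\mathfrak m\Lambda_\psi$.

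If $V_\psi=0$, it follows that $\overline\Lambda$ has no generic constituent. Applied to the non-generic constituents of $\prod\sigma_i$, this gives part 1.

Suppose now that $\dim V_\psi=1$ and $\overline\Lambda_\psi\ne0$. An element of $\Lambda_\psi\setminus\mathfrak m\Lambda_\psi$ has minimal valuation in $\Lambda_\psi\subset V_\psi\simeq\overline{\mathbb Q}_\ell$, so it generates $\Lambda_\psi$. Thus $\dim\overline\Lambda_\psi=1$, and a suitably scaled Whittaker functional maps $\Lambda$ onto $\overline{\mathbb Z}_\ell$. Its reduction is a non-zero Whittaker functional on $\overline\Lambda$, so $V$ covers $\overline\Lambda$. Taking the induced lattice gives part 2.

In part 3, $\pi$ is therefore the only generic constituent of $\overline\Lambda$. An irreducible subrepresentation of $\mathcal W(\overline\Lambda,\psi)$ is generic, so it is $\mathcal W(\pi,\psi)$. ∎

By (R2), an $\ell$-modular representation of Whittaker type is a quotient of the product of the terms of its segments. By part 2, it is covered by a product of lifts of these terms.

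**Proposition 4.** *Let $\tau,\tau'$ cover $\pi,\pi'$, all four being of Whittaker type. Then $L(X,\pi,\pi')$ exists and divides $r_\ell L(X,\tau,\tau')$. The functional equation (5) holds for $(\pi,\pi')$, with*
$$\gamma(X,\pi,\pi')=r_\ell\gamma(X,\tau,\tau')\ne0.$$
*Moreover $\gamma(X,\pi,\pi')^{-1}\in I(\pi,\pi')$.*

*Proof.* Write $L(X,\tau,\tau')=1/P$. This power series is a linear combination of integrals of integral data, so its coefficients are bounded. Hence $P$ has no zero in the open unit disc. Since $P(0)=1$, we get $P\in\overline{\mathbb Z}_\ell[X]$. For integral $\delta$,
$$P\cdot Z(X;\delta)\in\overline{\mathbb Q}_\ell[X^{\pm1}]\cap\overline{\mathbb Z}_\ell((X))=\overline{\mathbb Z}_\ell[X^{\pm1}].$$
Every datum for $(\pi,\pi')$ lifts to an integral one. With Lemma 1, this gives
$$1\in I(\pi,\pi')\subset r_\ell(P)^{-1}\,\overline{\mathbb F}_\ell[X^{\pm1}],$$
which proves the first assertion.

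Let $\mathcal A$ be the local ring of fractions $A/B$ with $A,B\in\overline{\mathbb Z}_\ell[X]$ and $r_\ell(B)\ne0$. It has residue field $\overline{\mathbb F}_\ell(X)$ and is stable under $X\mapsto q^{-1}X^{-1}$. We have just seen that it contains the integrals of integral data. The same applies to $(\widetilde\tau,\widetilde\tau')$, which covers $(\widetilde\pi,\widetilde\pi')$. The operation $\delta\mapsto\delta^*$ preserves integrality and commutes with reduction.

Lift a datum for $(\pi,\pi')$ with non-zero integral. The integral of the lift is a unit of $\mathcal A$, so (5) shows that $\gamma(X,\tau,\tau')\in\mathcal A$. Reducing (5) for all lifted data gives the functional equation for $(\pi,\pi')$, which determines its $\gamma$-factor. The same holds for $(\widetilde\pi,\widetilde\pi')$. So (6) can be reduced too, and both reduced $\gamma$-factors are non-zero.

Finally, write $1\in I(\widetilde\pi,\widetilde\pi')$ as a sum of integrals. Apply the functional equation for $(\widetilde\pi,\widetilde\pi',\psi^{-1})$ to each, and replace $X$ by $q^{-1}X^{-1}$. By (6), this expresses $\gamma(X,\pi,\pi')^{-1}$ as an element of $I(\pi,\pi')$. ∎

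**Proof of (1).** Cover $\pi$ and $\pi'$ by products of cuspidal lifts. Proposition 4 and (C2) give
$$\gamma(X,\pi,\pi')=\prod_{\rho,\rho'}\gamma(X,\rho,\rho'),$$
where $\rho$ and $\rho'$ run over the terms of the $\Delta_i$ and of the $\Delta'_j$.

Each factor can be computed from any lifts $\sigma,\sigma'$ of $\rho,\rho'$. If $\rho'$ is an unramified twist of $\rho^\vee$, we take $\sigma'$ to be an unramified twist of $\sigma^\vee$. By (C1) and (C3), $\gamma(X,\sigma,\sigma')^{-1}$ is a monomial times $E(\sigma,\sigma')/E(\nu^{-1}\sigma,\sigma')$. By (3), $\gamma(X,\rho,\rho')^{-1}$ is therefore a monomial times $E(\rho,\rho')/E(\nu^{-1}\rho,\rho')$.

By (4), the term $\rho$ contributes $a(\rho)(h(\rho)-h(\nu^{-1}\rho))$ to the order of the pole. Summing along each $\Delta_i$ gives (1). ∎

We need one more observation, which is also made in [KM, §2].

**Lemma 5.** *A non-banal supercuspidal $\mu$ has lifts in at least two inertial classes.*

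*Proof.* Since $\nu\mu\simeq\mu$, (R4) shows that $\ell$ divides $q^{f(\mu)}-1$. So the regular character $\theta$ attached to $\mu$ by (R5) has two distinct lifts. A Galois element carrying a lift of $\theta$ to a lift of $\theta$ fixes $\theta$, and is therefore trivial. Hence the two lifts are regular and not conjugate. Now apply (R5). ∎

## 5. Proof of the theorem

Write $E(\pi,\pi')$ for the right side of (a). We compare orders of poles at $X=1$, with $\pi'$, and hence $h$, fixed.

### Segments as arcs

A banal line is a cycle, and its short segments are its proper arcs. Such an arc $\Delta=[\rho;k]$ has a *left neighbour* $\nu^{-k}\rho$ and a *right neighbour* $\nu\rho$. These may coincide, and they lie outside $\Delta$. Call two arcs *separated* if they are disjoint and not adjacent.

*Two proper arcs are unlinked if and only if they are nested or separated.* To see this, let $\Gamma$ be no longer than $\Delta$. If $\Gamma$ contains a neighbour of $\Delta$, adjoining it to $\Delta$ shows that they are linked. Otherwise $\Gamma$ lies inside $\Delta$ or is separated from it. Every run of consecutive elements of $\Gamma\cup\Delta$ then stays inside one of the two arcs, so they are unlinked.

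For a pairwise unlinked family of short segments, this has two consequences.

* **(U1)** A member containing a neighbour of a banal member $\Delta$ contains $\Delta$.
* **(U2)** Every banal line has a point lying in no member. If the line carries any members, take a neighbour of a longest one.

### Step 1: $\operatorname{pole}E(\pi,\pi')=d(\pi)$

A non-banal segment of $\pi$ contributes $0$ to both sides, since $\nu\rho\simeq\rho$ for its terms. Fix a banal segment $\Delta=[\rho;k]$ of $\pi$, and put
$$A=\{\rho^\vee,\nu\rho^\vee,\dots,\nu^k\rho^\vee\}.$$
By (4), $E(\Delta,[\rho';k'])$ has a pole at $1$ exactly when $\rho'\simeq\nu^t\rho^\vee$ with $0\le t<\min(k,k')$. Such a $t$ is unique, so the order is then $a(\rho)$. The condition says that $[\rho';k']$ contains $\rho^\vee$ but not all of $A$.

Exactly $h(\rho)$ of the $\Delta'_j$ contain $\rho^\vee$. It remains to show that exactly $\min_{0\le t\le k}h(\nu^{-t}\rho)$ of them contain $A$.

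Let $\alpha\in A$ lie in the fewest $\Delta'_j$. Suppose some $\Delta'_j$ contains $\alpha$ but not all of $A$. Then it has a neighbour $\beta\in A$. By (U1), every segment of $\pi'$ containing $\beta$ contains $\alpha$. As $\beta\notin\Delta'_j$, the point $\beta$ lies in fewer segments than $\alpha$, a contradiction. So the segments containing $A$ are exactly those containing $\alpha$, and their number is the stated minimum.

### Step 2: $\operatorname{pole}L(X,\pi,\pi')\ge d(\pi)$

We use induction on $n$, and may assume $d(\pi)>0$. Call $[\rho;k]$ *tight* if the minimum of $h(\nu^{-t}\rho)$ for $0\le t\le k$ is attained at $t=k$. Non-banal segments are tight.

If all the $\Delta_i$ are tight, then (1) and (2) agree. The inequality follows because $\gamma(X,\pi,\pi')^{-1}\in I(\pi,\pi')$.

Otherwise let $\Delta=[\rho;k]$ be a shortest segment of $\pi$ which is not tight. Let $c$ be the largest $t\in[0,k]$ at which $h(\nu^{-t}\rho)$ is minimal, so that $c<k$. Cut $\Delta$ into
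$$H=[\nu^{-c}\rho;k-c]\qquad\text{and}\qquad T=[\rho;c],$$
where $T$ is omitted if $c=0$. Replacing $\Delta$ by $T$ does not change the sum (2).

We check that $T$ is unlinked with every other segment $\Gamma$ of $\pi$. This is clear if $\Gamma$ lies on another line, contains $\Delta$, or is separated from $\Delta$. In the remaining case $\Gamma\subsetneq\Delta$, so $\Gamma$ is tight. If $\Gamma$ contained $\nu^{-c}\rho$, its left neighbour $\nu^{-u}\rho$ would satisfy $c<u\le k$ and $h(\nu^{-u}\rho)\le h(\nu^{-c}\rho)$, contrary to the choice of $c$. So $\Gamma$ lies inside $T$ or is separated from it.

Thus replacing $\Delta$ by $T$ gives a generic representation $\pi_2$ of a smaller group, with $d(\pi_2)=d(\pi)>0$.

The kernel of the surjection $\Pi(\Delta)\to\mathrm{St}(H)\times\mathrm{St}(T)$ has no generic constituent, so it maps to zero in the quotient $\mathrm{St}(\Delta)$ of $\Pi(\Delta)$. Hence $\mathrm{St}(\Delta)$ is a quotient of $\mathrm{St}(H)\times\mathrm{St}(T)$. Placing $\mathrm{St}(\Delta)$ first in the product for $\pi$, we see that $\pi$ is a quotient of $\mathrm{St}(H)\times\pi_2$. Lemma 2 and induction give
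$$\operatorname{pole}L(X,\pi,\pi')\ge\operatorname{pole}L(X,\pi_2,\pi')\ge d(\pi_2)=d(\pi).$$

### Step 3: some pair in (b) has $\operatorname{pole}r_\ell L(X,\tau,\tau')\le\operatorname{pole}E(\pi,\pi')$

Above each inertial class of $\ell$-modular cuspidal representations, fix one inertial class of lifts, and call its members *preferred*. Every cuspidal representation has a preferred lift, by twisting. For $\Delta_i=[\rho_i;k_i]$ put $D_i=[\sigma_i;k_i]$, with $\sigma_i$ a preferred lift of $\rho_i$.

We now attach an $\ell$-adic segment $D'_j$ to each $\Delta'_j=[\rho'_j;k'_j]$.

*Suppose $\Delta'_j$ is banal.* Put $D'_j=[\sigma'_j;k'_j]$, with $\sigma'_j$ any lift of $\rho'_j$. By (3), $r_\ell E(D_i,D'_j)$ divides $E(\Delta_i,\Delta'_j)$. The latter is $1$ if $\Delta_i$ is non-banal, because twists and contragredients preserve banality.

*Suppose $\Delta'_j$ is non-banal.* All its terms are isomorphic. By (R4), $\mathrm{St}(\Delta'_j)$ is a constituent of some $\Pi([\mu;r])$, with $\mu$ supercuspidal and $\nu^r\mu\simeq\mu$. Moving $\mu$ along its line only permutes the terms of $[\mu;r]$. Put $D'_j=[\sigma'_j;r]$, where $\sigma'_j$ is chosen as follows.

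* If $\mu$ is banal, use (U2) to move it so that $\mu^\vee$ lies in no $\Delta_i$. Let $\sigma'_j$ be any lift of $\mu$.
* If $\mu$ is non-banal, use Lemma 5 to choose a lift $\sigma'_j$ of $\mu$ whose contragredient is not preferred.

For every term $\sigma$ of every $D_i$, the factor $r_\ell E(\sigma,\sigma'_j)$ has no pole at $1$. In the first case this follows from (3) and (4). In the second case the factor is $1$. So $r_\ell E(D_i,D'_j)$ has no pole at $1$.

Twisting a lift by $\chi_y$, with $y\in1+\mathfrak m$, changes neither its reduction nor its inertial class. Only finitely many $y$ make a twisted segment linked to a given one. We may therefore assume that the $D_i$ are pairwise unlinked, and likewise the $D'_j$.

Then $\tau=\prod\mathrm{St}(D_i)$ and $\tau'=\prod\mathrm{St}(D'_j)$ are integral and generic. By Lemma 3(1), their reductions contain $\pi$ and $\pi'$. By (C2) and (C3),
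$$\operatorname{pole}r_\ell L(X,\tau,\tau')\le\sum_{i,j}\operatorname{pole}r_\ell E(D_i,D'_j)\le\operatorname{pole}E(\pi,\pi').$$

### Conclusion

By Lemma 3(3) and Proposition 4, $L(X,\pi,\pi')$ divides $r_\ell L(X,\tau,\tau')$ for every pair in (b). Combining this with the three steps,
$$\operatorname{pole}E(\pi,\pi')\ \le\ \operatorname{pole}L(X,\pi,\pi')\ \le\ \operatorname{pole}\gcd_{\tau,\tau'}r_\ell L(X,\tau,\tau')\ \le\ \operatorname{pole}E(\pi,\pi').$$
So the three Euler factors have poles of the same order at $1$. For $x\in\overline{\mathbb F}_\ell^\times$, replacing $\pi'$ by $\chi_x\pi'$ replaces $X$ by $xX$ in all three. They therefore have poles of the same order at every $x$, and are equal. This proves (a) and (b). ∎

**Corollary** (also in [KM]). *Suppose $\pi=\pi_b$ and $\pi'=\pi'_b$. Let $\tau=\prod\mathrm{St}(D_i)$ and $\tau'=\prod\mathrm{St}(D'_j)$, where the $\ell$-adic segments $D_i,D'_j$ are arbitrary termwise lifts of $\Delta_i,\Delta'_j$. Then $L(X,\pi,\pi')=r_\ell L(X,\tau,\tau')$. In particular, this holds for any lifts of two banal cuspidal representations.*

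*Proof.* The left side divides the right by Lemma 3 and Proposition 4. The right side divides $E(\pi,\pi')$ by (C2), (C3) and (3). Now apply (a). ∎
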